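\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\SG}{\mathrm{SG}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\tn}[1]{\|#1\|_{\mathrm{tr}}}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Sharp and strong Szeg\H{o} limit theorems]{Sharp and strong Szeg\H{o} limit theorems on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate in the Szeg\H{o} limit theorem on the Sierpi\'nski gasket ($\SG$) for H\"older symbols, and show that the remainder is bounded when the Laplacian of the symbol is a measure. We then prove a strong Szeg\H{o} theorem, whose lower order terms involve the boundary values and the energy of the logarithm of the symbol.
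\end{abstract}

\maketitle

\section{Introduction}

Let $f=e^g$ be a positive function on the circle, and let $D_n(f)$ be the determinant of multiplication by $f$, compressed to the span of $1,e^{i\theta},\dots,e^{in\theta}$. Szeg\H{o}'s first theorem says that $(n+1)^{-1}\log D_n(f)$ tends to the mean $\hat g_0$ of $g$. His strong theorem gives the next term:
\begin{equation}\label{classical}
\lim_{n\to\infty}\bigl(\log D_n(f)-(n+1)\hat g_0\bigr)=\sum_{k\ge1}k|\hat g_k|^2 .
\end{equation}
By work of Ibragimov \cite{Ib}, \eqref{classical} needs only the integrability of $f$ and $g$, if both sides are allowed to be infinite; see \cite[Chapter 6]{Si}.

Okoudjou, Rogers and Strichartz \cite{ORS} carried the first theorem over to the Sierpi\'nski gasket. Let $P_\Lambda$ be the projection onto the Dirichlet eigenfunctions of $-\Delta$ with eigenvalue at most $\Lambda$, let $d_\Lambda$ be its rank, and let $M_\Lambda=P_\Lambda fP_\Lambda$, acting on the range of $P_\Lambda$. Their main theorem states that
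\begin{equation}\label{first}
\tfrac1{d_\Lambda}\log\det M_\Lambda-\int_{\SG}\log f\,d\mu\longrightarrow0
\end{equation}
for continuous $f>0$. If $f$ is H\"older of order $\alpha$ in the resistance metric, they obtain the rate $O(d_\Lambda^{-\tilde\beta})$, where
\[
\tilde\beta=\frac{\tau}{1+\tau}\Bigl(1-\frac{\log2}{\log3}\Bigr),\qquad \tau=\frac{\alpha\log(5/3)}{\log 3}.
\]
For a single eigenspace their exponent is $\tau/(1+\tau)$. Ionescu, Okoudjou and Rogers \cite{IOR} extended the limit, without a rate, to pseudodifferential operators. Both papers call \eqref{first} a strong Szeg\H{o} theorem, but we keep that name for statements like \eqref{classical}. We know of no better rate in the literature, and of no analogue of \eqref{classical} on $\SG$.

In this paper we prove that the rate is $O(d^{-\tau})$, both for $P_\Lambda$ and for a single eigenspace of dimension $d$, and that $\tau$ is optimal for every $\alpha$. Smoother symbols do better. For $f$ of finite energy the exponent in \eqref{first} rises from $0.069\ldots$ to $0.732\ldots$, and for $f\in\dom\Delta$ it rises from $0.117\ldots$ to the optimal value $1$. In the last case we show, for all $\Lambda$ and with $g=\log f$, that
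\begin{equation}\label{second}
\log\det M_\Lambda=d_\Lambda\int g\,d\mu-\frac{\xi(\Lambda)}{2}\Bigl(\frac13\sum_{q\in V_0}g(q)-\int g\,d\mu\Bigr)+O\bigl((3/5)^{n(\Lambda)}\bigr).
\end{equation}
Here $V_0$ is the boundary of $\SG$ and $\xi(\Lambda)=d_\Lambda-3d_{\Lambda/5}\in\{0,1,2,3\}$. The integer $n(\Lambda)\ge0$ is explicit and tends to infinity along a set of density one. For example, compressing to the lowest $\frac12(3^{j+1}-3)$ eigenfunctions gives
\begin{equation}\label{example}
\lim_{j\to\infty}\frac{\det M_\Lambda}{\exp\bigl(\frac12 3^{j+1}\int\log f\,d\mu\bigr)}=\prod_{q\in V_0}f(q)^{-1/2}.
\end{equation}
The error in \eqref{second} need not tend to zero along all $\Lambda$. Along $5^k\Lambda$, for almost every $\Lambda$, we identify the next term when $g\in\dom\Delta$. We also prove the counterpart of Ibragimov's theorem, with the energy $\E(g)$ in place of the sum in \eqref{classical}.

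The proofs in \cite{ORS,IOR} count localized eigenfunctions and discard the others. We instead write $P_\Lambda$ exactly as a sum of operators attached to the cells, starting from the resolvent formula of Ionescu, Pearse, Rogers, Ruan and Strichartz \cite{IPRRS}. We estimate these operators on a contour built from the inverse branches of the decimation polynomial. The passage from traces to determinants uses an inequality of Laptev and Safarov \cite{LS}. The exceptional set of $\Lambda$, and the eventual values $0$ and $3$ of $\xi$, already appear in Strichartz's exact formula for $d_\Lambda$ \cite{Str12}.

Section~\ref{prelim} sets up the analysis on $\SG$ and the decoupling of cells. Section~\ref{single} treats a single eigenspace. Section~\ref{general} contains the optimal rate for $P_\Lambda$ and the proof of \eqref{second}, and Section~\ref{strong} contains the strong theorem. In Section~\ref{last} we remove the continuity hypothesis from \eqref{first}.

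\section{Analysis on the gasket}\label{prelim}

Throughout, $C$ and $c$ denote positive constants, absolute unless we say otherwise. Symbols are real-valued and are identified with their multiplication operators. We write $\tn{\cdot}$ and $\hs{\cdot}$ for the trace and Hilbert--Schmidt norms.

\subsection{Cells and energy}

The facts quoted here are in \cite{Ki,Str06}. Let $V_0=\{q_1,q_2,q_3\}$ be the vertices of a unit equilateral triangle and let $F_i(x)=\frac12(x+q_i)$. For a word $w$ of length $|w|=k$, the set $K_w=F_w(\SG)$ is a $k$-cell, of measure $\mu(K_w)=3^{-k}$. Put $K_w^\circ=K_w\setminus F_wV_0$ and $V_k=\bigcup_{|w|=k}F_wV_0$, and write $x\sim_ky$ for distinct vertices of one $k$-cell.

For $x\in V_k\setminus V_0$, let $U_k(x)$ be the union of the two $k$-cells containing $x$, and let $U_k^\circ(x)$ be this set without its four outer vertices. The \emph{symmetries of $U_k(x)$} are generated by exchanging the two cells and by reflecting either cell in its axis through $x$.

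The energy of a continuous function is the increasing limit
\[
\E(u)=\lim_{k\to\infty}(5/3)^k\sum_{x\sim_ky}(u(x)-u(y))^2\in[0,\infty],
\]
each edge being counted once. It is lower semicontinuous under uniform convergence. The functions of finite energy form an algebra $\F$, in which piecewise harmonic functions are dense, and $\F_0$ consists of those vanishing on $V_0$. We have
\begin{equation}\label{energy}
\E(u)=(5/3)^k\sum_{|w|=k}\E(u\circ F_w),\qquad |u(x)-u(y)|^2\le R(x,y)\E(u),
\end{equation}
where the resistance metric $R(x,y)$ is comparable to $|x-y|^{\log(5/3)/\log2}$.

A harmonic function $h$ satisfies $\osc(h\circ F_i)\le\frac35\osc h$. Modulo constants, the harmonic functions form the two-dimensional irreducible representation of the symmetry group of $\SG$. So an invariant linear functional that vanishes on constants vanishes on harmonic functions, and an invariant quadratic form on this representation is a multiple of $\E$.

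Let $\omega_k(f)=\max_{|w|=k}\osc_{K_w}f$. Any two of the three subcells of a cell intersect, so
\begin{equation}\label{doubling}
\omega_k(f)\le2\omega_{k+1}(f).
\end{equation}
If $f$ is H\"older of order $\alpha$ in $R$, then $\omega_k(f)=O((3/5)^{\alpha k})=O(3^{-\tau k})$. Nonconstant examples therefore exist exactly when $\alpha\le\alpha_*=\log2/\log(5/3)$.

Let $\D$ be the set of $g\in\F$ for which some finite signed measure $\sigma$ on $\SG\setminus V_0$ satisfies $\E(g,v)=-\int v\,d\sigma$ for all $v\in\F_0$. We write $\Delta g=\sigma$ and $\|g\|_\D=\osc g+\|\sigma\|$, where $\|\sigma\|$ is the total variation. The class $\D$ contains the piecewise harmonic functions. It also contains $\dom\Delta$, which is the case where $\sigma$ has a continuous density.

\begin{lemma}\label{classD}
Let $g\in\D$ and $\sigma=\Delta g$.
\begin{enumerate}
\item[(a)] If $h$ is harmonic and $h=g$ on $V_0$, then $\|g-h\|_\infty\le C\|\sigma\|$. Also $\E(g)\le C\|g\|_\D^2$.
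\item[(b)] $\|\Delta(g\circ F_w)\|=(3/5)^{|w|}|\sigma|(K_w^\circ)$ and $\omega_k(g)\le C(2/3)^k\|g\|_\D$.
\item[(c)] If $p\in V_1\setminus V_0$ and $\tilde g$ is the average of $g$ over the symmetries of $U_1(p)$, then $\osc_{U_l(p)}\tilde g\le C(3/5)^l|\sigma|(U_l^\circ(p))$ for $l\ge1$.
\item[(d)] If $\Phi$ is $C^2$ on the range of $g$, then $\Phi\circ g\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $c\|g-h\|_\infty^2\le\E(g-h)=-\int(g-h)\,d\sigma\le\|g-h\|_\infty\|\sigma\|$.

The first part of (b) follows from \eqref{energy}. Applying (a) on each $k$-cell gives $\omega_{k+1}(g)\le\frac35\omega_k(g)+C(3/5)^k\|\sigma\|$. Hence $\omega_k(g)\le C(k+1)(3/5)^k\|g\|_\D$, which implies the second part.

For (c), let $h$ be harmonic in $U_l^\circ(p)$ and equal to $g$ at the four outer vertices. The argument for (a) gives $|g-h|\le C(3/5)^l|\sigma|(U_l^\circ(p))$ on $U_l(p)$. The average of $h$ is harmonic with four equal boundary values, so it is constant.

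Finally, the chain rule gives $\Delta(\Phi\circ g)=\Phi'(g)\sigma+\Phi''(g)\nu_g$, where the energy measure $\nu_g$ has mass $\E(g)$; compare \cite{BST}.
\end{proof}

\subsection{The spectrum of the Laplacian}

Let $H=-\Delta$ be the operator of the form $(\E,\F_0)$ on $L^2(\mu)$. Let $\Delta_ku(x)=\sum_{y\sim_kx}u(y)-4u(x)$, acting on functions on $V_k$ that vanish on $V_0$. The decimation polynomial and its inverse branches are
\[
S(x)=x(5-x),\qquad\rho_\pm(x)=\tfrac12\bigl(5\pm\sqrt{25-4x}\bigr).
\]
The iterates of $S$ tend to infinity locally uniformly off its Julia set, which is a Cantor subset of $[0,5]$. Let $G=(\rho_-(5),\rho_+(5))=(1.38\ldots,3.61\ldots)$. Then $S^{-1}[0,5]=[0,5]\setminus G$, and $S>5$ on $G$.

The limit $\zeta(x)=\frac32\lim_k5^k\rho_-^{\circ k}(x)$ is holomorphic on $\C\setminus[25/4,\infty)$ and increasing on $(-\infty,25/4)$, with $\zeta(0)=0$. Its inverse extends to an entire function $\phi$ satisfying $\phi(5z)=S(\phi(z))$. Put
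\[
\gamma_k(z)=\phi(5^{-k}z),\qquad\text{so that}\qquad\gamma_{k-1}=S(\gamma_k).
\]
In this notation the results of Fukushima and Shima \cite{FS} read as follows; see also \cite[Chapter 3]{Str06}.

\begin{prop}\label{spectrum}
The eigenvalues $\lambda$ of $H$ fall into three series, and each has a generation of birth $j$.
\begin{itemize}
\item The $2$-series: $\gamma_1(\lambda)=2$, with $j=1$ and multiplicity $1$.
\item The $5$-series: $\gamma_j(\lambda)=5$, with $j\ge1$ and multiplicity $\frac12(3^{j-1}+3)$. The eigenfunctions vanish on $V_{j-1}$.
\item The $6$-series: $\gamma_{j+1}(\lambda)=3$, with $j\ge2$ and multiplicity $\frac12(3^j-3)$.
\end{itemize}
The least eigenvalue is $\lambda_1=5\zeta(2)>\zeta(5)$, and $d_\Lambda\asymp\Lambda^{\log3/\log5}$ for $\Lambda\ge\lambda_1$.
\end{prop}

Thus the discrete set
\[
\Sigma=\{\lambda>0:\gamma_j(\lambda)\in\{2,3,5\}\text{ for some }j\ge1\}
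\]
contains $5^k\spec H$ for every $k\ge0$. For $\Lambda>0$ we define
\[
m(\Lambda)=\min\{m\ge0:\Lambda<5^m\zeta(5)\},\qquad n(\Lambda)=\min\{n\ge0:\gamma_n(\Lambda)\in[0,5]\}.
\]
Then $n(\Lambda)\le m(\Lambda)$, and $d_\Lambda\asymp3^{m(\Lambda)}$ for $\Lambda\ge\lambda_1$. Also $n(\Lambda/5)=\max(n(\Lambda)-1,0)$, and $n(5\Lambda)=n(\Lambda)+1$ if $n(\Lambda)\ge1$.

Since $|\rho_\pm'|\le5^{-1/2}$ on $[0,5]$, the set of $\Lambda<5^m\zeta(5)$ with $n(\Lambda)\le N$ has Lebesgue measure at most $C5^m(2/\sqrt5)^{m-N}$. Hence $n(\Lambda)\to\infty$ along a set of density one, and
\[
\mathcal J=\{\Lambda>0:n(5^k\Lambda)=0\text{ for all }k\ge0\}
\]
is a closed null subset of $(0,\infty)$.

\subsection{Decoupling the cells}

For an operator $A$ on $L^2(\mu)$, let $A^w$ be its copy on $K_w$. That is, $(A^wu)\circ F_w=A(u\circ F_w)$ and $A^wu=0$ off $K_w$. Imposing Dirichlet conditions on all of $V_1$ turns $H$ into $H'=\bigoplus_i5H^i$. Define
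\[
D_\Lambda=P_\Lambda-\sum_{i=1}^3P^i_{\Lambda/5},\qquad\xi(\Lambda)=\tr D_\Lambda,\qquad T(z)=(H-z)^{-1}-(H'-z)^{-1}.
\]
Iterating the first definition gives the finite sum
\begin{equation}\label{cellsum}
P_\Lambda=\sum_{|w|\le m(\Lambda)}D^w_{5^{-|w|}\Lambda}.
\end{equation}

For $z\in\C\setminus\Sigma$, consider the bilinear form $Q_z(u,v)=\E(u,v)-z\int uv\,d\mu$. For $x\in V_N\setminus V_0$, let $\psi^N_x\in\F_0$ equal $1$ at $x$, vanish on the rest of $V_N$, and be $Q_z$-orthogonal to all functions vanishing on $V_N$. This function exists and is unique because $z\notin5^N\spec H$. It is holomorphic in $z$, supported in $U_N(x)$, and invariant under the symmetries of $U_N(x)$.

The next lemma is spectral decimation together with the level-one resolvent formula of \cite{IPRRS}. We write $(u\otimes v)\varphi=u\int v\varphi\,d\mu$.

\begin{lemma}\label{krein}
For $z\notin\Sigma$ and $N\ge1$ there is $B_N(z)\ne0$ such that
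\begin{equation}\label{dtn}
\bigl(Q_z(\psi^N_x,\psi^N_y)\bigr)_{x,y\in V_N\setminus V_0}=B_N(z)\bigl(\Delta_N+\gamma_N(z)\bigr).
\end{equation}
Moreover $T(z)=\sum_{p,q\in V_1\setminus V_0}G_{pq}\,\psi^1_p\otimes\psi^1_q$, where $G_{pp}$ is independent of $p$ and $(3-\gamma_1(z))G_{pq}=G_{pp}$ for $p\ne q$. In particular $T(z)$ has rank at most $3$.
\end{lemma}

\begin{proof}
By symmetry the matrix in \eqref{dtn} has one value $A(z)$ on the diagonal, one value $B(z)$ at the pairs $x\sim_Ny$, and zeros elsewhere. For small $z>0$, the decimation algorithm \cite[Section 3.2]{Str06} shows that $u=\sum_yu(y)\psi_y^N$ satisfies $Q_z(u,\psi^N_x)=0$ whenever $\Delta_Nu(x)+\gamma_N(z)u(x)=0$. So $A=(\gamma_N-4)B$ for such $z$, and by analytic continuation for all $z\notin\Sigma$. If $B(z)$ were zero, then $\psi_x^N$ would be an eigenfunction of $H$ with eigenvalue $z$, which is impossible.

Next write $(H-z)^{-1}\varphi=v'+\sum_pv(p)\psi_p^1$ with $v'=0$ on $V_1$. By $Q_z$-orthogonality, $v'=(H'-z)^{-1}\varphi$ and $\sum_pv(p)Q_z(\psi_p^1,\psi_q^1)=\int\varphi\psi_q^1\,d\mu$. Thus $(G_{pq})$ is the inverse of \eqref{dtn} for $N=1$. With $J$ the $3\times3$ matrix of ones, $\Delta_1+\gamma_1=J-(5-\gamma_1)I$, and its inverse is a multiple of $(2-\gamma_1)I+J$.
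\end{proof}

\begin{lemma}\label{xi}
We have $\xi(\Lambda)\in\{0,1,2,3\}$. The numbers $\xi(5^{-k}\Lambda)$ with $0\le k\le n(\Lambda)-3$ are either all $0$ or all $3$.
\end{lemma}

\begin{proof}
A small increase of $\Lambda$ changes none of these numbers and does not decrease $n(\Lambda)$, so assume $\Lambda\notin\Sigma$. Then $d_\Lambda$ is the negative index of $Q_\Lambda$ on $\F_0$. This space is the $Q_\Lambda$-orthogonal sum of the functions vanishing on $V_N$ and the span of the $\psi_x^N$. Therefore
\[
\sum_{k<N}3^k\xi(5^{-k}\Lambda)=d_\Lambda-3^Nd_{5^{-N}\Lambda}
\]
is the number of negative eigenvalues of \eqref{dtn}. The case $N=1$ gives the first claim. If $N=n(\Lambda)-2\ge1$, then $\gamma_N(\Lambda)<0$ and the matrix is definite. The sum is then $0$ or $\#(V_N\setminus V_0)=\sum_{k<N}3^{k+1}$, which gives the second claim.
\end{proof}

\section{The optimal rate for a single eigenspace}\label{single}

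\subsection{Projections that are sums over cells}

Let $P$ be an orthogonal projection of finite rank with real kernel $P(x,y)$. For bounded $f$,
\begin{equation}\label{kernel}
\hs{[P,f]}^2=2\hs{(I-P)fP}^2=\iint P(x,y)^2(f(x)-f(y))^2\,d\mu(x)\,d\mu(y).
\end{equation}
Functions and determinants of $PfP$ are always taken on the range of $P$. The following inequality is due to Laptev and Safarov \cite{LS}; we recall its proof.

\begin{lemma}\label{LSlemma}
If $\Phi$ is $C^2$ on $[\inf f,\sup f]$, then
\[
\tfrac14(\min\Phi'')\hs{[P,f]}^2\le\tr\bigl(P\,\Phi(f)\bigr)-\tr\Phi(PfP)\le\tfrac14(\max\Phi'')\hs{[P,f]}^2 .
\]
In particular, $\Psi(P,g)=\log\det Pe^gP-\tr(Pg)$ satisfies
\begin{equation}\label{psi}
\tfrac14e^{-2\osc g}\hs{[P,g]}^2\le\Psi(P,g)\le\tfrac14e^{2\osc g}\hs{[P,g]}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i$ be real orthonormal eigenvectors of $PfP$, with eigenvalues $s_i$. The difference of traces is $\sum_i\int(\Phi(f)-\Phi(s_i))e_i^2\,d\mu$. Apply Taylor's formula at $s_i$. The linear terms vanish since $\int fe_i^2\,d\mu=s_i$, and $\sum_i\|(f-s_i)e_i\|_2^2=\hs{(I-P)fP}^2$. For \eqref{psi}, take $\Phi=\log$ and $f=e^g$, and compare $[P,f]$ with $[P,g]$ by \eqref{kernel}.
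\end{proof}

For continuous $f$ put $\|\Phi\|_f=\max|\Phi'|+\omega_0(f)\max|\Phi''|$, the maxima being over the range of $f$.

\begin{lemma}\label{sums}
Suppose that $P$ has rank $d$ and that $P=\sum_{|w|\le m}A^w_{|w|}$, with $\tn{A_k}\le C(m-k+1)$. Then for continuous $f$,
\begin{align}
\Bigl|\tr(Pf)-d\int f\,d\mu\Bigr|&\le C\sum_{k=0}^m(m-k+1)\sum_{|w|=k}\osc_{K_w}f,\label{lin}\\
\hs{[P,f]}&\le C\sum_{k=0}^m(m-k+1)\Bigl(\sum_{|w|=k}(\osc_{K_w}f)^2\Bigr)^{1/2},\label{quad}\\
\Bigl|\tr\Phi(PfP)-d\int\Phi(f)\,d\mu\Bigr|&\le C\|\Phi\|_f\,3^m\omega_m(f).\label{both}
\end{align}
\end{lemma}

\begin{proof}
Since $d=\sum_k3^k\tr A_k$, we have
\[
\tr(Pf)-d\int f\,d\mu=\sum_w\tr\Bigl(A_{|w|}\Bigl(f\circ F_w-\int f\circ F_w\,d\mu\Bigr)\Bigr),
\]
and \eqref{lin} follows. For fixed $k$ the operators $[A_k^w,f]=[A_k,f\circ F_w]^w$ act on orthogonal subspaces. Each has Hilbert--Schmidt norm at most $2\tn{A_k}\osc_{K_w}f$, and this gives \eqref{quad}.

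By \eqref{doubling}, $\omega_k\le2^{m-k}\omega_m$ and $\omega_k^2\le2^{m-k}\omega_0\omega_m$. Because $2<3$, the right sides of \eqref{lin} and \eqref{quad} are at most $C3^m\omega_m$ and $C(3^m\omega_0\omega_m)^{1/2}$. Now apply \eqref{lin} to $\Phi(f)$ and use Lemma~\ref{LSlemma}.
\end{proof}

\subsection{The case of an eigenprojection}

Let $\Pi_\lambda$ be the projection onto $\ker(H-\lambda)$.

\begin{thm}\label{thm1}
Let $\lambda$ be any eigenvalue, with generation of birth $j$ and multiplicity $d$. For continuous $f$ and for $\Phi$ of class $C^2$ on its range,
\[
\Bigl|\tfrac1d\tr\Phi(\Pi_\lambda f\Pi_\lambda)-\int\Phi(f)\,d\mu\Bigr|\le C\|\Phi\|_f\,\omega_j(f).
\]
In particular, if $f>0$ is H\"older of order $\alpha$, then $\frac1d\log\det\Pi_\lambda f\Pi_\lambda-\int\log f\,d\mu=O(d^{-\tau})$.
\end{thm}

\begin{proof}
Let $A_k=\Pi_{5^{-k}\lambda}-\sum_i\Pi^i_{5^{-k-1}\lambda}$. This is the limit of $-i\epsilon\,T(5^{-k}\lambda+i\epsilon)$ as $\epsilon\to0$, so it has rank at most $3$ and $\tn{A_k}\le3$. In all three series $\gamma_{j+1}(\lambda)\in(0,5)$, so $\gamma_k(\lambda)\notin\{2,3,5\}$ for $k\ge j+2$. Hence $\Pi_{5^{-j-1}\lambda}=0$ and $\Pi_\lambda=\sum_{|w|\le j}A^w_{|w|}$. Since $d\asymp3^j$, the result follows from \eqref{both}.
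\end{proof}

\section{The general theorem and its remainder}\label{general}

The operator $D_\Lambda$ is a contour integral of $T(z)$. The eigenvalues next to $\Lambda$ can be very close to it, so the contour must be chosen with care.

\begin{lemma}\label{contour}
There is an absolute constant $k_0$ with the following property. For each $\Lambda>0$ there are curves $\Gamma_k\subset\C\setminus\Sigma$, $n(\Lambda)\le k\le m(\Lambda)$, some possibly empty, such that
\begin{gather}
D_\Lambda=-\frac1{2\pi i}\sum_k\int_{\Gamma_k}T(z)\,dz,\qquad\int_{\Gamma_k}\|T(z)\|\,|dz|\le C,\label{riesz}\\
|\gamma_l(z)|\ge100\cdot10^{k-k_0-l}\qquad\text{for }z\in\Gamma_k\text{ and }0\le l\le k-k_0.\label{escape}
\end{gather}
In particular $\tn{D_\Lambda}\le C(m(\Lambda)+1)$.
\end{lemma}

\begin{proof}
A small increase of $\Lambda$ preserves $D_\Lambda$ and $m=m(\Lambda)$, and does not decrease $n=n(\Lambda)$. So we may assume that $\Lambda\notin\Sigma$ and that $\gamma_k(\Lambda)\in(0,5)$ for all $k\ge n$.

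For $n<k\le m$, choose signs with $\gamma_k(\Lambda)=\rho_{\epsilon_k}(\gamma_{k-1}(\Lambda))$. Both $\rho_\pm$ map $\Omega=(\C\setminus\R)\cup(0,5)$ into itself, so we can define
\[
\zeta_m=5^m\zeta,\qquad\zeta_{k-1}=\zeta_k\circ\rho_{\epsilon_k}\quad\text{on }\Omega.
\]
Then $\gamma_k\circ\zeta_k$ is the identity and $\zeta_k(\gamma_k(\Lambda))=\Lambda$. Each $\zeta_k$ is univalent, commutes with conjugation, and maps non-real points to non-real points. It therefore maps exactly one of the two open half-planes into the upper one. Let $w_k\in\{i,-i\}$ lie in that half-plane.

Let $x\in(0,5)$. For $k>n$ the number $\gamma_k(\zeta_n(x))$ lies in $\rho_\pm((0,5))$, so it is not $2$, $3$ or $5$. If $n=0$, it follows that $\zeta_0((0,5))$ misses $\Sigma$. If $n\ge1$, then $\gamma_n(\Lambda)\in G$. For $x\in G$ and $k<n$ we have $\gamma_k(\zeta_n(x))\notin[0,5]$, so $\zeta_n(G)$ meets $\Sigma$ only at $\zeta_n(2)$ and $\zeta_n(3)$. In both cases we can move $\Lambda$, without crossing $\Sigma$, until $\gamma_n(\Lambda)\in\{\frac32,\frac52,\frac72\}$.

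Now follow in order the images of straight segments
\[
\zeta_n\bigl([\gamma_n(\Lambda),w_n]\bigr),\qquad\zeta_k\bigl([\rho_{\epsilon_k}(w_{k-1}),w_k]\bigr)\quad(n<k\le m),\qquad\zeta_m\bigl([w_m,-1]\bigr).
\]
They join up to a path from $\Lambda$ to $\zeta_m(-1)<0$, which lies in the upper half-plane except at its ends. With its mirror image, this path winds once around $[0,\Lambda)$ and not around $(\Lambda,\infty)$. Let $\Gamma_k$ consist of the pieces defined by $\zeta_k$ and their mirror images. The Riesz formulas for $H$ and $H'$ give the first part of \eqref{riesz}.

The segments come from a fixed finite list, and they meet $\R$ only in $\{-1,\frac32,\frac52,\frac72\}$. So there is an absolute $r>0$ such that, for each $w$ on a segment used with $\zeta_k$, the map $\zeta_k$ is univalent on the disc $B(w,r)$ and omits $\Sigma$ there. Koebe's theorem gives $\dist(\zeta_k(w),\Sigma)\ge\frac r4|\zeta_k'(w)|$. As $\|T(z)\|\le2/\dist(z,\Sigma)$, the second part of \eqref{riesz} follows.

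Finally, the segments form a compact set disjoint from the Julia set, so $|S^{\circ k_0}|\ge100$ on them for some $k_0$. Since $|S(w)|\ge10|w|$ for $|w|\ge100$, we obtain \eqref{escape}. The trace norm bound holds because $\tn{T(z)}\le3\|T(z)\|$.
\end{proof}

\subsection{The case of continuous symbols}

\begin{thm}\label{thm2}
Let $\Lambda\ge\lambda_1$. For continuous $f$ and for $\Phi$ of class $C^2$ on its range,
\[
\Bigl|\tfrac1{d_\Lambda}\tr\Phi(M_\Lambda)-\int\Phi(f)\,d\mu\Bigr|\le C\|\Phi\|_f\,\omega_{m(\Lambda)}(f).
\]
For $f>0$, the difference in \eqref{first} is $O(d_\Lambda^{-\tau})$ if $f$ is H\"older of order $\alpha$, and it is $O(d_\Lambda^{-\log5/\log9})$ if $f\in\F$.
\end{thm}

\begin{proof}
By \eqref{cellsum} and Lemma~\ref{contour}, Lemma~\ref{sums} applies to $P_\Lambda$ with $m=m(\Lambda)$. This gives the inequality and the H\"older case. If $f\in\F$, then $g=\log f\in\F$, and \eqref{energy} gives $\sum_{|w|=k}(\osc_{K_w}g)^2\le C(3/5)^k\E(g)$. For this $g$, \eqref{lin} is $O((3/\sqrt5)^m)$ by Cauchy--Schwarz, and \eqref{quad} is $O(m)$. Use \eqref{psi} and divide by $d_\Lambda\asymp3^m$.
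\end{proof}

\begin{prop}\label{sharp}
For $0<\alpha<\alpha_*$ there is a positive H\"older function of order $\alpha$ for which the bounds $O(d^{-\tau})$ in Theorems~\ref{thm1} and~\ref{thm2} cannot be replaced by $o(d^{-\tau})$. For $\alpha=\alpha_*$ the exponent $\tau$ cannot be increased in either theorem.
\end{prop}

\begin{proof}
Let $\Pi_j$ and $d_j$ be the projection and multiplicity of the $5$-series eigenvalue $\lambda^{(j)}=5^j\zeta(5)$. Put
\[
L_j(g)=\tr(\Pi_jg)-d_j\int g\,d\mu,\qquad\varphi_j(x)=\max\bigl(0,\,1-2^{j+r}\dist(x,V_{j-1})\bigr),
\]
where the distance is Euclidean. A normalized eigenfunction $u$ vanishes on $V_{j-1}$, so $u(x)^2\le\lambda^{(j)}R(x,V_{j-1})$ by \eqref{energy}. Hence $\Pi_j(x,x)\le C(3/5)^r3^j$ on the support of $\varphi_j$. Fix $r$ so that this is at most $d_j/2$. Since $\int\varphi_j\,d\mu\ge\frac123^{-r-1}$, we get $|L_j(\varphi_j)|\ge c3^j$. On the other hand, Theorem~\ref{thm1} gives $|L_j(\varphi_i)|\le C3^j\min(1,2^{i-j})$ for all $i$.

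Let $s=(3/5)^\alpha\in(\frac12,1)$ and $g=\sum_{i\in L\mathbb N}s^i\varphi_i$. Then $|g(x)-g(y)|\le\sum_is^i\min(1,2^{i+r}|x-y|)$, which is $O(R(x,y)^\alpha)$. If the integer $L$ is large and $j\in L\mathbb N$, then
\[
|L_j(g)|\ge(3s)^j\Bigl(c-C\sum_{t\ge1}\bigl((2s)^{-tL}+s^{tL}\bigr)\Bigr)\ge\tfrac c2(3s)^j .
\]
Now $\Pi_j=P_{\lambda^{(j)}}-P_{\Lambda}$ for $\Lambda$ slightly less than $\lambda^{(j)}$. So for one of these two projections the left side of \eqref{lin}, with $g$ in place of $f$, is at least $\frac c4(3s)^j$. For all three projections, \eqref{psi} and \eqref{quad} give
\[
\Psi(P,g)=O\bigl(j^4\max(1,3s^2)^j\bigr)=o((3s)^j).
\]
As $(3s)^j=3^{(1-\tau)j}$, the function $f=e^g$ has the required property.

If $\alpha=\alpha_*$, the functions $2^{-j}\varphi_j$ are bounded in the H\"older norm and $|L_j(2^{-j}\varphi_j)|\ge c(3/2)^j$. By the uniform boundedness principle, for each $1<t<3/2$ there is a H\"older function $g$ with $t^{-j}L_j(g)$ unbounded. Here $\Psi(P,g)=O(j^4)$, and we conclude as before.
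\end{proof}

\begin{rem}
The proof in \cite{ORS} treats $M_\Lambda$ as block diagonal, although the blocks $\Pi_\lambda f\Pi_{\lambda'}$ with $\lambda\ne\lambda'$ need not vanish. Theorem~\ref{thm2} concerns the full matrix. For the block diagonal part, one can sum Theorem~\ref{thm1} over the $O(2^{m-j})$ eigenvalues born in each generation $j\le m$. This gives the exponent $\min(\tau,1-\log2/\log3)$, with a logarithmic factor when the two are equal. That exponent also exceeds $\tilde\beta$.
\end{rem}

\subsection{The case of smooth symbols}

We next show that $D_\Lambda$ is concentrated near the three points of $V_1\setminus V_0$, at scale $n(\Lambda)$. In this subsection $p$ and $q$ range over those points. Put $\theta_k=10^{-\max(k,0)}$ and
\[
\delta_\Lambda(g)=\tr(D_\Lambda g)-\frac{\xi(\Lambda)}3\sum_pg(p).
\]

\begin{lemma}\label{local}
If $g\in\D$, $\sigma=\Delta g$ and $n=n(\Lambda)$, then
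\begin{align}
\hs{[D_\Lambda,g]}&\le C(2/3)^n\|g\|_\D,\label{commD}\\
|\delta_\Lambda(g)|&\le C\theta_n\|\sigma\|+C\sum_{l\ge1}\theta_{n-l}(3/5)^l\sum_p|\sigma|(U_l^\circ(p)).\label{traceD}
\end{align}
\end{lemma}

\begin{proof}
Fix $z\in\Gamma_k$ and let $e_p=\psi^1_p/\|\psi^1_p\|_2$. We first show that
\begin{equation}\label{decay}
\|e_p\|_{L^2(\SG\setminus U_l(p))}\le C\theta_{k-l}\qquad(l\ge1).
\end{equation}
We have $\psi^l_p-\psi_p^{l+1}=\sum_y\psi^l_p(y)\psi^{l+1}_y$, summed over the six points of $V_{l+1}\setminus V_l$ in $U_l(p)$. Solving \eqref{dtn} on a cell, with $\gamma=\gamma_{l+1}(z)$, shows that each coefficient is
\[
\frac{4-\gamma}{(2-\gamma)(5-\gamma)}\qquad\text{or}\qquad\frac2{(2-\gamma)(5-\gamma)} .
\]
All the $\psi_y^{l+1}$ have the same $L^2$ norm. So $\|\psi^l_p-\psi^{l+1}_p\|_2\le12|\gamma|^{-1}\|\psi_p^{l+1}\|_2$ when $|\gamma|\ge100$.

By \eqref{escape}, the norms $\|\psi_p^l\|_2$ for $1\le l\le k-k_0$ are therefore within a factor $2$ of each other, and $\|\psi_p^1-\psi_p^l\|_2\le C\theta_{k-l}\|\psi_p^1\|_2$ for these $l$. Since $\psi_p^l$ is supported in $U_l(p)$, this proves \eqref{decay} for $l\le k-k_0$. For larger $l$ it is trivial.

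The sets $U_2(p)$ have disjoint interiors, so \eqref{decay} gives $|\langle e_p,e_q\rangle|\le C\theta_k$ for $p\ne q$. When $k$ is large, Lemma~\ref{krein} and \eqref{escape} show that
\[
T(z)=t\sum_pe_p\otimes e_p+\frac t{3-\gamma_1}\sum_{p\ne q}e_p\otimes e_q,\qquad|3-\gamma_1|^{-1}\le C\theta_k .
\]
Thus $\langle T(z)\bar e_p,e_p\rangle=t(1+O(\theta_k))$. There is consequently an absolute $k_1\ge1$ such that, for $k\ge k_1$,
\begin{equation}\label{diag}
|t|\le2\|T(z)\|,\qquad\Bigl\|T(z)-t\sum_pe_p\otimes e_p\Bigr\|_{\mathrm{tr}}\le C\theta_k\|T(z)\| .
\end{equation}
For $k<k_1$, \eqref{diag} holds with $t=0$.

Split $U_1(p)$ into $U_k(p)$ and the sets $U_l(p)\setminus U_{l+1}(p)$ for $l<k$. By \eqref{decay} and Lemma~\ref{classD}(b),
\[
\|(g-g(p))e_p\|_2\le C\sum_{l=1}^k\theta_{k-l}(2/3)^l\|g\|_\D\le C(2/3)^k\|g\|_\D .
\]
With \eqref{diag} this gives $\hs{[T(z),g]}\le C(2/3)^k\|g\|_\D\|T(z)\|$. Integrating by \eqref{riesz} and summing over $k\ge n$ proves \eqref{commD}.

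The functional $\delta_\Lambda$ is invariant and vanishes on constants, so it vanishes on harmonic functions. By Lemma~\ref{classD}(a) we may therefore assume $\|g\|_\infty\le C\|\sigma\|$. Then \eqref{diag} gives
\[
\Bigl|\tr(T(z)g)-\frac{\tr T(z)}3\sum_pg(p)\Bigr|\le C\|T(z)\|\Bigl(\theta_k\|\sigma\|+\sum_p\Bigl|\int(g-g(p))e_p^2\,d\mu\Bigr|\Bigr),
\]
where the last sum is absent if $k<k_1$. Since $e_p$ is invariant under the symmetries of $U_1(p)$, we may replace $g$ by $\tilde g$ in the integral. The same splitting and Lemma~\ref{classD}(c) bound it by $C\sum_{l=1}^k\theta_{k-l}(3/5)^l|\sigma|(U_l^\circ(p))$. Integrate and sum over $k$, using $\sum_{k\ge\max(n,l)}\theta_{k-l}\le C\theta_{n-l}$, to obtain \eqref{traceD}.
\end{proof}

Define
\[
b(g)=\frac13\sum_{i=1}^3g(q_i)-\int g\,d\mu,\qquad\ell_\Lambda(g)=\tr(P_\Lambda g)-d_\Lambda\int g\,d\mu+\frac{\xi(\Lambda)}2b(g).
\]
By symmetry both functionals vanish on harmonic functions.

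\begin{thm}\label{thm3}
For all $\Lambda>0$ and $g\in\D$,
\begin{equation}\label{main3}
|\ell_\Lambda(g)|\le C(3/5)^{n(\Lambda)}\|\Delta g\|,\qquad\hs{[P_\Lambda,g]}^2\le C(3/5)^{n(\Lambda)}\|g\|_\D^2 .
\end{equation}
Consequently, if $f\in\D$ and $\Phi$ is $C^2$ on its range, then
\[
\tr\Phi(M_\Lambda)=d_\Lambda\int\Phi(f)\,d\mu-\frac{\xi(\Lambda)}2b(\Phi\circ f)+O\bigl((3/5)^{n(\Lambda)}\bigr),
\]
with a constant depending only on $f$ and $\Phi$. In particular \eqref{second} holds for all positive $f\in\D$.
\end{thm}

\begin{proof}
Write $n=n(\Lambda)$, $\sigma=\Delta g$ and $\xi_j=\xi(5^{-j}\Lambda)$. Each $p$ is a vertex of two $1$-cells, so
\[
\sum_ib(g\circ F_i)-b(g)=2\Bigl(\frac13\sum_pg(p)-\int g\,d\mu\Bigr).
\]
Combining this with the definition of $D_\Lambda$ gives
\begin{equation}\label{recursion}
\ell_\Lambda(g)=\sum_i\ell_{\Lambda/5}(g\circ F_i)+\delta_\Lambda(g)+\frac{\xi_0-\xi_1}2\sum_ib(g\circ F_i).
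\end{equation}
As $\ell_\Lambda=0$ for $\Lambda<\lambda_1$, iteration yields
\[
\ell_\Lambda(g)=\sum_{j\ge0}\sum_{|w|=j}\delta_{5^{-j}\Lambda}(g\circ F_w)+\sum_{j\ge0}\frac{\xi_j-\xi_{j+1}}2\sum_{|w|=j+1}b(g\circ F_w).
\]
By Lemma~\ref{classD}(a) and (b), $\sum_{|w|=j+1}|b(g\circ F_w)|\le C(3/5)^j\|\sigma\|$. By Lemma~\ref{xi}, $\xi_j=\xi_{j+1}$ for $j\le n-4$. So the second sum is at most $C(3/5)^n\|\sigma\|$ in absolute value.

In the first sum apply \eqref{traceD} and put $k=j+l$. The points $F_w(p)$ with $|w|<k$ run once through $V_k\setminus V_0$, so we get the bound
\[
C\sum_{j\ge0}\theta_{n-j}(3/5)^j\|\sigma\|+C\sum_{k\ge1}\theta_{n-k}(3/5)^k\sum_{x\in V_k\setminus V_0}|\sigma|(U_k^\circ(x)).
\]
No point lies in more than three of the sets $U_k^\circ(x)$. Hence this is also at most $C(3/5)^n\|\sigma\|$.

For the commutator, \eqref{energy} and Lemma~\ref{classD} give $\sum_{|w|=j}\|g\circ F_w\|_\D^2\le C(3/5)^j\|g\|_\D^2$. By \eqref{cellsum}, \eqref{commD} and the orthogonality of the $j$-cells,
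\[
\hs{[P_\Lambda,g]}\le C\sum_{j\ge0}(2/3)^{\max(n-j,0)}(3/5)^{j/2}\|g\|_\D\le C(3/5)^{n/2}\|g\|_\D,
\]
since $2/3<(3/5)^{1/2}$. This proves \eqref{main3}. The rest follows from Lemma~\ref{LSlemma} and Lemma~\ref{classD}(d).
\end{proof}

\begin{rem}\label{six}
Writing $\Pi_\lambda$ as a difference of two projections $P_\Lambda$, we see from \eqref{main3} that the remainder is bounded for single eigenspaces as well. Let $\lambda$ be in the $6$-series, born in generation $j$. Then $n=j+1$ near $\lambda$, and by Proposition~\ref{spectrum} $\xi$ jumps by $3$ at $\lambda$, hence from $0$ to $3$. So for positive $f\in\D$,
\[
\log\det\Pi_\lambda f\Pi_\lambda=\frac{3^j}2\int\log f\,d\mu-\frac12\sum_{i=1}^3\log f(q_i)+O((3/5)^j).
\]
The least such eigenvalue $\Lambda=5^{j+1}\zeta(3)$ has $d_\Lambda=\frac12(3^{j+1}-3)$ (see \cite{Str12}), and \eqref{example} follows. We also see that $\log\det M_\Lambda-d_\Lambda\int\log f\,d\mu$ has both $0$ and $-\frac32b(\log f)$ as limit points. The rate $O(d_\Lambda^{-1})$ is therefore optimal on $\dom\Delta$.
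\end{rem}

\begin{rem}\label{nolimit}
The error in \eqref{second} need not tend to zero as $\Lambda\to\infty$ without restriction. Let $f=e^h$, where $h$ is harmonic with boundary values $1,0,0$. The error then equals $\Psi(P_\Lambda,h)$.

Let $u$ be a normalized eigenfunction for a $2$-series eigenvalue $\lambda$. This eigenvalue is simple, so $u^2$ is invariant. Since $h\ge\frac25$ on $K_1$, we get
\[
\hs{[\Pi_\lambda,h]}^2=2\int(h-\tfrac13)^2u^2\,d\mu\ge\tfrac2{675}.
\]
By \eqref{psi}, the error is at least an absolute constant either at $\Lambda=\lambda$ or just below it. There are infinitely many such $\lambda$.
\end{rem}

\section{Strong Szeg\H{o} theorem on $\SG$}\label{strong}

Remark~\ref{nolimit} shows that some $\Lambda$ must be excluded from an analogue of \eqref{classical}. We fix $\Lambda$ outside the null set $\mathcal J$ and let the cutoff grow by factors of $5$. Two lemmas are needed.

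\begin{lemma}\label{kern}
Let $m=m(\Lambda)$. Then $|P_\Lambda(x,y)|\le C3^m$. There is also an absolute $r$ such that, if $m\ge r+2$ and $g$ is continuous, some $g_\Lambda\in\F$ satisfies
\[
\|g_\Lambda-g\|_\infty\le C\omega_{m-r}(g),\qquad\E(g_\Lambda)\le C(5/3)^m\hs{[P_\Lambda,g]}^2 .
\]
\end{lemma}

\begin{proof}
Comparing $u\in\F$ with its mean on an $m$-cell gives
\begin{equation}\label{sobolev}
\|u\|_\infty^2\le C\bigl(3^m\|u\|_2^2+(3/5)^m\E(u)\bigr).
\end{equation}
The function $u=P_\Lambda(x,\cdot)$ has $\|u\|_2^2=P_\Lambda(x,x)$ and $\E(u)\le\Lambda P_\Lambda(x,x)$. This yields $P_\Lambda(x,x)\le C3^m$, and hence the first claim. With \eqref{energy} it also yields
\begin{equation}\label{holderK}
|P_\Lambda(x,y)-P_\Lambda(x,x)|^2\le C15^mR(x,y).
\end{equation}

Put $N=m-r$, and call an $N$-cell interior if it misses $V_0$. Let $x$ lie in an interior cell. Let $\psi\in\F_0$ be harmonic on the $N$-cells, equal to $1$ on this cell, and zero at the other points of $V_N$. Then $\E(\psi)\le C(5/3)^N$ and $\|\psi\|_2^2\le C3^{-N}$. The function $u=\psi-P_\Lambda\psi$ satisfies $\Lambda\|u\|_2^2\le\E(u)\le\E(\psi)$. By \eqref{sobolev}, $\|u\|_\infty^2\le C(3/5)^r$, which is at most $\frac14$ for a suitable $r$. Hence
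\[
\tfrac12\le P_\Lambda\psi(x)\le P_\Lambda(x,x)^{1/2}\|\psi\|_2,
\]
and so $P_\Lambda(x,x)\ge c3^m$. By \eqref{holderK} there is an absolute $r'$ such that $P_\Lambda(x,y)\ge\frac c23^m$ whenever $x$ is as above and $x,y$ lie in intersecting $(m+r')$-cells.

Write $g_K$ for the mean of $g$ on a cell $K$. By \eqref{kernel} and Jensen's inequality,
\begin{equation}\label{means}
\sum_{K\cap K'\ne\emptyset}(g_K-g_{K'})^2\le C\hs{[P_\Lambda,g]}^2,
\end{equation}
where $K,K'$ run over the $(m+r')$-cells inside interior $N$-cells. Each $N$-cell is a connected union of a bounded number of these. So \eqref{means} also holds with $K,K'$ running over the interior $N$-cells.

For $x\in V_N$ choose an interior $N$-cell $K(x)$ that contains $x$ or, if $x\in V_0$, meets the $N$-cell containing $x$. Let $g_\Lambda$ be harmonic on the $N$-cells, with $g_\Lambda(x)=g_{K(x)}$. If $x\sim_Ny$, then $K(x)$ and $K(y)$ are joined by a chain of at most three interior cells. The energy bound now follows from \eqref{means}, and the uniform bound is clear.
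\end{proof}

\begin{lemma}\label{dyson}
Let $g$ be bounded. If $\hs{[P,g]}$ is small enough in terms of $\|g\|_\infty$, then
\[
\bigl|\Psi(P,g)-\tfrac14\hs{[P,g]}^2\bigr|\le C\bigl(\hs{[P,g]}\,\hs{[g,[g,P]]}+\hs{[P,g]}^4\bigr),
\]
where $C$ depends only on $\|g\|_\infty$.
\end{lemma}

\begin{proof}
Let $Y=[[g,P],P]=Pg(I-P)+(I-P)gP$. Then $g_0=g-Y$ commutes with $P$, and $\hs Y=\hs{[P,g]}$. With $Y(t)=e^{-tg_0}Ye^{tg_0}$ we have the Dyson series
\[
e^{-g_0}e^g=I+\sum_{k\ge1}\int_{1>t_1>\dots>t_k>0}Y(t_1)\cdots Y(t_k)\,dt .
\]
The odd terms vanish on compression by $P$. Thus $Pe^gP=e^{g_0}(P+Z)$ with $\tn Z\le C\hs Y^2$, and
\[
\Psi(P,g)=\int_{1>t_1>t_2>0}\tr\bigl(PY(t_1)Y(t_2)\bigr)\,dt+O(\hs Y^4).
\]
Now $\hs{Y(t)-Y}\le C\hs{[g_0,Y]}$ and $[g_0,Y]=[g,Y]=[[g,[g,P]],P]$. Since $\tr(PY^2)=\frac12\hs Y^2$, the lemma follows.
\end{proof}

\begin{thm}\label{thm4}
Let $\Lambda\in(0,\infty)\setminus\mathcal J$, and let $P_k=P_{5^k\Lambda}$ have rank $d_k$. There are constants $c_1>0$, $c_2\in\R$ and $\xi\in\{0,3\}$, depending only on $\Lambda$, with the following properties.
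\begin{enumerate}
\item[(a)] For every continuous $g$, whether its energy is finite or infinite,
\[
\lim_{k\to\infty}(5/3)^k\bigl(\log\det P_ke^gP_k-\tr(P_kg)\bigr)=c_1\E(g).
\]
\item[(b)] For every $g\in\dom\Delta$,
\[
\log\det P_ke^gP_k=d_k\int g\,d\mu-\frac\xi2b(g)+(3/5)^k\Bigl(c_1\E(g)+c_2\int\Delta g\,d\mu+o(1)\Bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $\Lambda$ by $5^N\Lambda$ only rescales $c_1$ and $c_2$, so assume $n(\Lambda)\ge4$. Then $n(5^k\Lambda)=n(\Lambda)+k$. By Lemma~\ref{xi}, $\xi(5^k\Lambda)$ has the same value $\xi\in\{0,3\}$ for all $k\ge0$. Constants may now depend on $\Lambda$. Write $X_k(g)=\hs{[P_k,g]}$.

\emph{Step 1: an upper bound on $\F$.} The set $\Sigma$ is discrete and $\gamma_0(\Lambda)\notin[0,5]$. So there is $\eta>0$ such that $\gamma_j$ avoids $\{2,3,5\}$ on $(\Lambda,\Lambda+\eta)$ for all $j\in\mathbb Z$. Hence $H$ has no eigenvalue in $(5^k\Lambda,5^k(\Lambda+\eta))$.

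We use the Thomas--Reiche--Kuhn sum rule. Let $u_i$ be real orthonormal eigenfunctions with eigenvalues $\lambda_i$, listed in increasing order. For $g\in\F$,
\begin{align*}
\sum_j(\lambda_j-\lambda_i)\langle gu_i,u_j\rangle^2&=\E(gu_i)-\E(g^2u_i,u_i)\\
&=\lim_{N\to\infty}(5/3)^N\sum_{x\sim_Ny}u_i(x)u_i(y)(g(x)-g(y))^2 .
\end{align*}
Sum over $i\le d_k$. On the left the terms with $j\le d_k$ cancel, and the others add up to at least $\frac12\eta5^kX_k(g)^2$. The right side is at most $C3^k\E(g)$ by Lemma~\ref{kern}. Therefore
\begin{equation}\label{upper}
X_k(g)^2\le C(3/5)^k\E(g).
\end{equation}

\emph{Step 2: the limit of the commutator.} Fix $N$ and a piecewise harmonic $g$. By \eqref{cellsum} and \eqref{commD},
\begin{equation}\label{cut}
\Bigl\|\Bigl[P_k-\sum_{|w|=N}P_{k-N}^w,\,g\Bigr]\Bigr\|_{\mathrm{HS}}=O((2/3)^k),
\end{equation}
and so
\[
X_k(g)=\Bigl(\sum_{|w|=N}X_{k-N}(g\circ F_w)^2\Bigr)^{1/2}+O((2/3)^k).
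\]
By symmetry there is $x_k\ge0$ with $X_k(h)^2=x_k^2\E(h)$ for all harmonic $h$. Taking $N=1$ gives $x_k=(3/5)^{1/2}x_{k-1}+O((2/3)^k)$. Hence $(5/3)^kx_k^2$ has a limit, which we call $4c_1$. Taking $N$ so large that $g$ is harmonic on the $N$-cells, we get
\begin{equation}\label{limitX}
\lim_{k\to\infty}(5/3)^kX_k(g)^2=4c_1\E(g).
\end{equation}
By \eqref{upper} and density, \eqref{limitX} holds for all $g\in\F$.

For any continuous $g$, Lemma~\ref{kern} and lower semicontinuity give
\[
\E(g)\le C\liminf_{k\to\infty}(5/3)^kX_k(g)^2 .
\]
This shows that $c_1>0$. With \eqref{psi}, it also proves (a) when $\E(g)=\infty$.

\emph{Step 3: the proof of {\rm(a)} for $g\in\F$.} Let $W_N$ be the set of pairs $(x,y)$ that lie in no common $N$-cell. We claim that, for each $N$,
\[
\iint_{W_N}P_k(x,y)^2(g(x)-g(y))^2\,d\mu(x)\,d\mu(y)=o((3/5)^k).
\]
For piecewise harmonic $g$ this follows from \eqref{cut}, because the kernel of $\sum_wP_{k-N}^w$ vanishes on $W_N$. The general case follows by \eqref{upper} and density. Consequently
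\[
\hs{[g,[g,P_k]]}^2=\iint P_k(x,y)^2(g(x)-g(y))^4\,d\mu(x)\,d\mu(y)\le\omega_N(g)^2X_k(g)^2+o((3/5)^k).
\]
Since $N$ is arbitrary, the left side is $o((3/5)^k)$. Lemma~\ref{dyson} and \eqref{limitX} now give (a).

\emph{Step 4: the proof of {\rm(b)}.} Write $\ell_k=\ell_{5^k\Lambda}$, and regard $\Delta g$ as a continuous function. In view of (a), it remains to show that $(5/3)^k\ell_k(g)\to c_2\int\Delta g\,d\mu$.

In \eqref{traceD} we now have $|\sigma|(U_l^\circ(p))\le2\cdot3^{-l}\|\Delta g\|_\infty$, so $|\delta_{5^k\Lambda}(g)|\le C5^{-k}\|\Delta g\|_\infty$. The last term of \eqref{recursion} vanishes. Hence, for each fixed $N$,
\begin{equation}\label{ellrec}
\ell_k(g)=\sum_{|w|=N}\ell_{k-N}(g\circ F_w)+O(5^{-k}).
\end{equation}
The number $\ell_k(g)$ depends only on $\Delta g$. Let $a_k$ be its value when $\Delta g=1$. Since $\Delta(g\circ F_w)=5^{-|w|}(\Delta g)\circ F_w$, the case $N=1$ gives $a_k=\frac35a_{k-1}+O(5^{-k})$. So $(5/3)^ka_k$ has a limit $c_2$.

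For general $g$, replace each $\Delta(g\circ F_w)$ in \eqref{ellrec} by its mean, and estimate the change by \eqref{main3}. We obtain
\[
\Bigl|\ell_k(g)-(3/5)^Na_{k-N}\int\Delta g\,d\mu\Bigr|\le C(3/5)^k\omega_N(\Delta g)+O(5^{-k}).
\]
Multiply by $(5/3)^k$, let $k\to\infty$, and then let $N\to\infty$.
\end{proof}

\begin{rem}
Taking $g$ harmonic in (b) shows that the error term in \eqref{second} has exactly the stated order along each of these sequences. We have not found $c_1$ and $c_2$ in closed form. Nor do we identify the bounded error in \eqref{second} along sequences on which $n(\Lambda)$ stays bounded. For formulas related to \eqref{limitX}, in which Sobolev norms arise as limits of variances of determinantal processes, see \cite{LMO}.
\end{rem}

\section{Distribution of eigenvalues for integrable symbols}\label{last}

Individual eigenfunctions on $\SG$ can concentrate at a point \cite{AT}. On average they cannot, by Lemma~\ref{kern}, and this lets us drop the continuity assumption made in \cite{ORS,IOR}. For $f\in L^1(\mu)$, let $M_\Lambda(f)$ be the matrix $(\int fu_iu_j\,d\mu)_{i,j\le d_\Lambda}$.

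\begin{thm}\label{thm5}
Let $f\in L^1(\mu)$ be real-valued and let $\Phi$ be Lipschitz on $\R$. Then
\[
\lim_{\Lambda\to\infty}\tfrac1{d_\Lambda}\tr\Phi(M_\Lambda(f))=\int\Phi(f)\,d\mu .
\]
If $f\ge0$, then $\frac1{d_\Lambda}\log\det M_\Lambda(f)\to\int\log f\,d\mu$, the value $-\infty$ being allowed.
\end{thm}

\begin{proof}
For continuous $f$ the first claim follows from Theorem~\ref{thm2}, by uniform approximation of $\Phi$. Lemma~\ref{kern} gives $\tn{M_\Lambda(f)}\le\int|f(x)|P_\Lambda(x,x)\,d\mu\le Cd_\Lambda\|f\|_1$. By Lidskii's inequality,
\[
\tfrac1{d_\Lambda}\bigl|\tr\Phi(M_\Lambda(f))-\tr\Phi(M_\Lambda(\varphi))\bigr|\le C\operatorname{Lip}(\Phi)\|f-\varphi\|_1 .
\]
So the claim extends to $L^1$ by density.

Now let $f\ge0$. Taking $\Phi(s)=\log(|s|+\epsilon)$ and letting $\epsilon\to0$ shows that the upper limit of $d_\Lambda^{-1}\log\det M_\Lambda(f)$ is at most $\int\log f\,d\mu$. If this integral is finite, apply Jensen's inequality to each eigenvector of $M_\Lambda(f)$ to get $\log\det M_\Lambda(f)\ge\tr M_\Lambda(\log f)$. The first claim, for $\log f$ and $\Phi(s)=s$, then gives the matching lower bound.
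\end{proof}

\end{document}
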